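\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\A{{\mathbf A}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\cZ{\mathcal{Z}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frm{\mathfrak{m}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Multiplier ideals and test ideals in a fixed characteristic]{The optimal comparison between multiplier ideals and test ideals in a fixed characteristic}
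\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fra$ be a nonzero ideal on a smooth $n$-dimensional variety over a perfect field of characteristic $p>0$. We show that its multiplier ideals and its test ideals satisfy
$\cJ(\fra^{\lceil n/2\rceil\lambda+n/p})\subseteq\tau(\fra^{\lambda})$ for all $\lambda\geq 0$.
There is no restriction on $p$, and we assume neither a log resolution nor a lifting to characteristic $0$. We also show that the factor $\lceil n/2\rceil$ cannot be lowered, in any dimension and however large $p$ is. As an application, we obtain a sharp uniform estimate for jumping numbers in terms of $F$-thresholds.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, irreducible, $n$-dimensional variety over a perfect field $k$ of characteristic $p>0$, and let $\fra\subseteq\cO_X$ be a nonzero coherent ideal. Two decreasing families of ideals, indexed by $\lambda\in\R_{\geq 0}$, measure the singularities of $\fra$. The \emph{multiplier ideals} $\cJ(\fra^{\lambda})$ are defined using divisorial valuations, and the \emph{test ideals} $\tau(\fra^{\lambda})$ of Hara and Yoshida \cite{HY} are defined using the Frobenius morphism. They first become nontrivial at the \emph{log canonical threshold} $\lct(\fra)$ and at the \emph{$F$-pure threshold} $\fpt(\fra)$, respectively. One always has $\tau(\fra^{\lambda})\subseteq\cJ(\fra^{\lambda})$, and a basic problem is to understand to what extent this inclusion can be reversed.

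The problem has mostly been studied for reductions of a fixed object in characteristic $0$. The following statement combines the theorem of Hara and Yoshida with an estimate of Musta\c{t}\u{a} \cite[Theorem~3.1 and Remark~3.2]{Mus}, who used the Bernstein-Sato polynomial to make a bound from \cite{MZ} effective.

\begin{thm}\label{thm_known}
Let $f$ be a nonzero regular function on a smooth, irreducible, $n$-dimensional complex variety. There is a model of $f$ over a finitely generated $\Z$-algebra $A$ such that for every closed point $t\in\Spec(A)$, with residue characteristic $p$, we have
$$\cJ\big(f_t^{\lambda+n/p}\big)\subseteq\tau(f_t^{\lambda})\quad\text{for all}\quad\lambda\in\R_{\geq 0}.$$
\end{thm}

It is conjectured that the term $n/p$ can be dropped for a dense set of closed points, and this is equivalent to the Weak Ordinarity conjecture \cite{MS}, \cite{Mus2}. We do not address that conjecture here. We are concerned with a different limitation of Theorem~\ref{thm_known}. The primes that have to be inverted in $A$ depend on $f$, so the theorem gives no information about a given ideal in a given characteristic.

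Much less is known in that setting, in which test ideals can be arbitrary ideals \cite{MY}. For the thresholds there is a non-effective limit theorem as $p\to\infty$ \cite{BHMM}, and there are uniform results for surface pairs \cite{CGS}. For the ideals themselves, the best general statement that we know follows from Lipman's version of the Brian\c{c}on-Skoda theorem \cite[Theorem~1.4.1]{Lipman}, which says that $\cJ(I^n)\subseteq I$ for every nonzero ideal $I$. Applied to $I=\tau(\fra^{\lambda})$, it gives
$$\cJ(\fra^{n\lambda})\subseteq\tau(\fra^{\lambda}).$$
The coefficient of $\lambda$ is $n$ here, and it is $1$ in Theorem~\ref{thm_known}. The purpose of this paper is to determine the correct coefficient, which turns out to be $\lceil n/2\rceil$. For a positive integer $r$, we put
$$N(n,r)=\left\lceil\tfrac{n}{2}\right\rceil r+\left\lfloor\tfrac{n}{2}\right\rfloor=\left\lceil\tfrac{n}{2}\right\rceil(r-1)+n.$$

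\begin{thm}\label{thm_main}
Let $X$ be a smooth, irreducible, $n$-dimensional variety over a perfect field of characteristic $p>0$, and let $\fra$ be a nonzero coherent ideal on $X$. For every positive integer $r$, we have
$$\cJ\big(\fra^{N(n,r)/p}\big)\subseteq\tau(\fra^{r/p}).$$
In particular, for every $\lambda\in\R_{\geq 0}$, we have
$$\cJ\big(\fra^{\lceil n/2\rceil\lambda+n/p}\big)\subseteq\tau(\fra^{\lambda})\subseteq\cJ(\fra^{\lambda}).$$
\end{thm}

Our second result shows that the constant $N(n,r)$ is optimal for every $n\geq 2$ and every $r$, already for principal ideals. (For $n=1$ this is clear.)

\begin{thm}\label{thm_sharp}
Let $n\geq 2$ and $r\geq 1$, and let $k$ be an algebraically closed field of characteristic $p\geq (n-1)N(n,r)$. If
$$f=\sum_{i=0}^{n-1}x_i^p\,x_0^{n-1-i}x_1^i\in k[x_0,\ldots,x_{n-1}],$$
then
$$\cJ(f^{\mu})\not\subseteq\tau(f^{r/p})\quad\text{whenever}\quad 0\leq\mu<\frac{N(n,r)}{p+n-1}.$$
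\end{thm}

Note that $r$ may grow linearly with $p$. Fix $\lambda$ with $0<\lambda\leq 1/n^2$ and a positive constant $c<\lceil n/2\rceil$. Taking $r=\lfloor\lambda p\rfloor$, we see that the above polynomial satisfies $\cJ(f^{c\lambda})\not\subseteq\tau(f^{\lambda})$ for all large $p$. The factor $\lceil n/2\rceil$ is thus not a phenomenon of small characteristic.

We deduce Theorem~\ref{thm_main} from a local statement involving several ideals, Theorem~\ref{thm_general}, which also contains Lipman's inclusion. Its proof follows the homological approach to the Brian\c{c}on-Skoda theorem, which goes back to \cite{LT} (see \cite{MMRS} for a recent treatment in the derived category). In that approach one makes $I$ principal on a birational model, and each factor of $I$ lowers the degree of a local cohomology class by one. The new point is that if $\fra^r\subseteq I^{[p]}$, then a factor $\fra^{(r+1)/p}$ lowers the degree by \emph{two}. Indeed, differentiating the relation $\fra^r\subseteq I^{[p]}$ gives control of the first syzygies of $I$ as well. This was suggested by the fact that the obstruction of Deligne and Illusie \cite{DI} lies in degree $2$.

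In the absence of a log resolution, we carry out this step on valuation rings. The property of valuation rings that we need, Proposition~\ref{prop_primitive}, is a twisted form of a part of Gabber's Cartier isomorphism for valuation rings (see the appendix to \cite{KST}). We prove it directly, by an argument in the style of Kaplansky \cite{Kaplansky}. The proof of Theorem~\ref{thm_sharp} uses the method from \cite{MY} for producing prescribed test ideals, together with apolarity for powers of linear forms, as in \cite{EI}.

Our results can be stated in terms of numerical invariants. Suppose that $X$ is affine and that $J$ is a proper ideal with $\fra\subseteq{\rm rad}(J)$. We denote by $c^J(\fra)$ the $F$-threshold of $\fra$ with respect to $J$; as $J$ varies, these are the $F$-jumping numbers of $\fra$. The corresponding invariant for multiplier ideals is
$$\lambda^J(\fra)=\inf\{\lambda\geq 0\mid\cJ(\fra^{\lambda})\subseteq J\}$$
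(see \cite{MTW} and \cite{HMTW}, and also \cite{RS} for related thresholds in characteristic $0$).

\begin{cor}\label{cor_thresholds}
With the above notation, if $h$ is the largest height of an associated prime of $J$, then
$$c^J(\fra)\leq\lambda^J(\fra)\leq\left\lceil\tfrac{h}{2}\right\rceil c^J(\fra)+\tfrac{h}{p}.$$
In particular, if $\fra\neq\cO_X$, then $\lct(\fra)\leq\lceil n/2\rceil\fpt(\fra)+n/p$.
\end{cor}

The coefficient $\lceil h/2\rceil$ is optimal for every $h$. For $h\geq 2$, this follows by taking $n=h$ and $J=\tau(f^{r/p})$ in Theorem~\ref{thm_sharp}, with $r$ large. We do not know the optimal coefficient in the last assertion, see Remark~\ref{rmk_question}.

\section{A brief review of test ideals and multiplier ideals}

We keep the assumptions on $X$ from the Introduction and denote by $K$ its function field. The ideals to which we attach invariants are always coherent and nonzero.

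We describe test ideals following \cite{BMS1}. For $q=p^e$ and an ideal $I$, we write $I^{[q]}$ for the ideal generated by the $q$-th powers of the sections of $I$. The Frobenius morphism of $X$ is flat \cite{Kunz}, and for every ideal $\frb$ there is a smallest ideal $\frb^{[1/q]}$ among those $I$ with $\frb\subseteq I^{[q]}$. The ideals $(\fra^{\lceil\lambda q\rceil})^{[1/q]}$ increase with $q$, and $\tau(\fra^{\lambda})$ is their union. In particular,
\begin{equation}\label{eq_root}
(\fra^r)^{[1/q]}\subseteq\tau(\fra^{r/q}),\quad\text{with equality if $\fra$ is principal}
\end{equation}
(for the equality, see \cite[Lemma~2.1]{BMS2}). If $X$ is affine and $J$ is a proper ideal with $\fra\subseteq{\rm rad}(J)$, then one puts
$$\nu^J_{\fra}(q)=\max\{r\mid\fra^r\not\subseteq J^{[q]}\}\quad\text{and}\quad
c^J(\fra)=\sup_q\frac{\nu^J_{\fra}(q)}{q}=\lim_{q\to\infty}\frac{\nu^J_{\fra}(q)}{q}.$$

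A \emph{divisor over $X$} is a prime divisor $E$ on a normal variety $Y$ having a proper birational morphism to $X$. It defines a valuation $\ord_E$ of $K$, and its log discrepancy is $A_X(E)=1+\ord_E(K_{Y/X})\geq 1$. Given ideals $\fra_i$ and exponents $\lambda_i\in\R_{\geq 0}$, the sections of $\cJ(\fra_1^{\lambda_1}\cdots\fra_m^{\lambda_m})$ over an open subset $U$ are those $\phi\in\cO_X(U)$ such that
\begin{equation}\label{eq_def}
\ord_E(\phi)+A_X(E)>\sum_{i=1}^m\lambda_i\ord_E(\fra_i)
\end{equation}
for all divisors $E$ over $X$ whose center meets $U$. When a log resolution exists, this is the usual multiplier ideal. We will not need to know that this sheaf is coherent in general.

We recall the argument for the well-known inclusion
\begin{equation}\label{eq_easy}
\tau(\fra^{\lambda})\subseteq\cJ(\fra^{\lambda}).
\end{equation}
If $\omega$ is a local generator of $\omega_X$ and $C$ is the Cartier operator on rational $n$-forms, then $\frb^{[1/q]}\omega=C^e(\frb\omega)$. The operator $C$ is $p^{-1}$-linear and preserves the forms that are regular at the generic point of $E$. Hence
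$1+\ord_E(C^e\eta)\geq(1+\ord_E(\eta))/q$ for every rational $n$-form $\eta$. Applying this to $\eta\in\fra^{\lceil\lambda q\rceil}\omega$ gives (\ref{eq_easy}).

\section{Differentials on valued fields}

In this section $V$ is a valuation ring of $K$, of arbitrary rank, and $v$ is the corresponding valuation. Since $k$ is perfect, the extension $K/K^p$ has degree $p^n$ and the kernel of $d\colon K\to\Omega_K=\Omega_{K/k}$ is $K^p$. We write $V\,dV$ for the $V$-submodule of $\Omega_K$ generated by the $dx$ with $x\in V$. Our goal is to show that if the differential of a function is small, then the function is close to a $p$-th power.

\begin{prop}\label{prop_primitive}
If $u\in K^*$ and $h\in K$ are such that $dh\in u\cdot V\,dV$, then $h\in uV+K^p$.
\end{prop}

Recall that $y_1,\ldots,y_n\in K$ form a \emph{$p$-basis} if $K=\bigoplus_{\alpha}K^py^{\alpha}$, where $\alpha$ runs over $\{0,\ldots,p-1\}^n$. This decomposition is a grading of the ring $K$ by $(\Z/p\Z)^n$, and by the \emph{components} of an element we mean its homogeneous components.

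\begin{lem}\label{lem_basis}
For every finite subset $S\subseteq K$, there is a $p$-basis such that for every $s\in S$, all components of $s$ have valuation $\geq v(s)$.
\end{lem}

\begin{proof}
We prove the analogous assertion for every field $L$ with $K^p\subseteq L\subseteq K$, for finite subsets of $L$ and $p$-bases of $L$ over $K^p$. We argue by induction on $[L:K^p]$, the case $L=K^p$ being trivial. Write $L=L'(z)$, where $K^p\subseteq L'$ and $[L:L']=p$. Extend $v$ to an algebraic closure $\overline{L}$, and let $\Gamma$ be the value group, which is divisible. The main point is the following assertion:
\begin{equation}\label{eq_star}
\text{if $\rho\in\overline{L}$ has degree $<p$ over $L'$, then $v(z-c)\geq v(z-\rho)$ for some $c\in L'$.}
\end{equation}

Let $\Gamma_-$ be the set of those $\gamma\in\Gamma$ such that $\gamma\leq v(z-c)$ for some $c\in L'$. Since $\Gamma$ is divisible, its order extends to a group ordering of $\Gamma\oplus\Z\delta$ in which, for $\gamma\in\Gamma$, we have $\gamma<\delta$ if and only if $\gamma\in\Gamma_-$. Consider the valuation $w$ on $\overline{L}[T]$ given by
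$$w\Big(\sum_ja_j(T-z)^j\Big)=\min_j\big(v(a_j)+j\delta\big).$$
For a nonzero polynomial $P$, the minimum is achieved for a unique $j$, which we denote by $\iota(P)$. Since $\iota(P)$ is the coefficient of $\delta$ in $w(P)$, we have $\iota(PQ)=\iota(P)+\iota(Q)$. Moreover, $\iota(T-\rho)=0$ if and only if $v(z-\rho)\in\Gamma_-$.

If (\ref{eq_star}) fails for $\rho$, then the minimal polynomial of $\rho$ over $L'$ has $\iota\geq 1$. Let $P\in L'[T]$ be a polynomial of smallest degree with $\iota(P)\geq 1$. Then $\deg(P)<p$, and the definition of $\Gamma_-$ gives $\deg(P)\geq 2$. Since $1\leq\iota(P)<p$, the derivative $P'$ is nonzero and $\iota(P')=\iota(P)-1$. The minimality of $\deg(P)$ thus implies $\iota(P)=1$. Now write
$$(T-z)^p=T^p-z^p=\sum_{0\leq i\leq p/2}Q_iP^i,\quad\text{with}\quad Q_i\in L'[T],\quad\deg(Q_i)<\deg(P).$$
If $Q_i\neq 0$, then $\iota(Q_i)=0$, hence $\iota(Q_iP^i)=i$. The nonzero terms therefore have distinct values under $w$, and the value of the sum is equal to one of these. We obtain $p=\iota\big((T-z)^p\big)\leq p/2$, a contradiction. This proves (\ref{eq_star}).

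Every nonzero $s\in S$ is a polynomial in $z$ of degree $<p$ with coefficients in $L'$. We factor this polynomial and write $s=a\prod_i(z-\rho_i)$. By (\ref{eq_star}), there is $c\in L'$ such that $y=z-c$ satisfies $v(y)\geq v(z-\rho_i)$ for all the finitely many roots $\rho_i$ that occur. Both summands in
$$z-\rho_i=y+(c-\rho_i)$$
then have valuation $\geq v(z-\rho_i)$. Expanding the product, we get $s=\sum_{j<p}s_jy^j$, with $s_j\in L'$ and $v(s_jy^j)\geq v(s)$. We conclude by applying the inductive hypothesis to the set of all $s_j$, and by adding $y$ to the resulting $p$-basis of $L'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_primitive}]
Write $dh=\sum_ia_i\,dx_i$, with $a_i\in uV$ and $x_i\in V$. By Lemma~\ref{lem_basis}, there is a $p$-basis $y_1,\ldots,y_n$ such that all components of the $a_i$ lie in $uV$ and all components of the $x_i$ lie in $V$. The derivation $\theta_j=y_j\partial/\partial y_j$ acts on $K^py^{\alpha}$ as multiplication by $\alpha_j$. Since
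$$\theta_j(h)=\sum_ia_i\theta_j(x_i)$$
and the decomposition of $K$ is a ring grading, all components of $\theta_j(h)$ lie in $uV$. If $\alpha\neq 0$, then some $\alpha_j$ is invertible in ${\mathbf F}_p$, hence the component of $h$ of degree $\alpha$ lies in $uV$. The remaining component lies in $K^p$.
\end{proof}

We will combine this with a standard consequence of flatness.

\begin{lem}\label{lem_flat}
Let $T$ be a $K^p$-vector space, $U\subseteq T$ a subspace, and $W\subseteq T$ a $V^p$-submodule. Let $B$ be a matrix with entries in $V^p$. If $w$ is a vector with entries in $W$ such that $Bw$ has entries in $U$, then there is a vector $w'$ with entries in $W\cap U$ such that $Bw'=Bw$.
\end{lem}

\begin{proof}
The image $\overline{W}$ of $W$ in $T/U$ is torsion-free, hence flat, over the valuation ring $V^p$. The image $\overline{w}$ of $w$ satisfies $B\overline{w}=0$. By flatness, we can write $\overline{w}=\sum_jc_j\overline{\eta}_j$, where $\eta_j\in W$ and the $c_j$ are vectors with entries in $V^p$ such that $Bc_j=0$. We take $w'=w-\sum_jc_j\eta_j$.
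\end{proof}

\section{The proof of the main result}

We obtain Theorem~\ref{thm_main} as a special case of the following statement.

\begin{thm}\label{thm_general}
Let $X$ be a smooth, irreducible variety over a perfect field of characteristic $p>0$. Let $I,\fra_1,\ldots,\fra_m$ be nonzero coherent ideals on $X$, and let $r_1,\ldots,r_m$ be positive integers such that $\fra_i^{r_i}\subseteq I^{[p]}$ for all $i$. If $\ell\in\Z_{\geq 0}$ and $x\in X$ is a point, not necessarily closed, with $\dim(\cO_{X,x})\leq 2m+\ell$, then
$$\cJ\big(\fra_1^{(r_1+1)/p}\cdots\fra_m^{(r_m+1)/p}\cdot I^{\ell}\big)_x\subseteq I_x.$$
\end{thm}

We first fix some notation. Let $R=\cO_{X,x}$, with maximal ideal $\frm$. We use the same letters for ideals on $X$ and for their stalks at $x$. By a \emph{model} we mean a projective birational morphism $\pi\colon Y\to\Spec(R)$, with $Y$ integral and normal. Any finitely many models are dominated by a single one, and the prime divisors on a model give divisors over $X$ whose centers contain $x$.

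We choose a finite free resolution $P_{\bullet}$ of $R/I$, which ends with
$$\cdots\longrightarrow P_2=R^{b_2}\overset{B}\longrightarrow P_1=R^{b_1}\overset{g}\longrightarrow P_0=R.$$
For a matrix or a vector, the superscript $[p]$ means that each entry is raised to the $p$-th power. Since the Frobenius morphism is flat, the sequence
\begin{equation}\label{eq_exact}
R^{b_2}\overset{B^{[p]}}\longrightarrow R^{b_1}\overset{g^{[p]}}\longrightarrow R
\end{equation}
is exact, and the image of the second map is $I^{[p]}$.

On a model $Y$, we write $\pi^*I$ for the pull-back of $I$ as a module, that is, for the cokernel of $B\colon\cO_Y^{b_2}\to\cO_Y^{b_1}$. This sheaf usually has torsion. The next proposition, which is the key step, would be trivial with the ideal $I\cO_Y$ in place of $\pi^*I$.

\begin{prop}\label{prop_key}
Let $\fra\subseteq R$ be a nonzero ideal and $r$ a positive integer such that $\fra^r\subseteq I^{[p]}$. There is a model $\pi\colon Y\to\Spec(R)$ and an effective Cartier divisor $G$ on $Y$ such that the following hold:
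\begin{enumerate}
\item[i)] For every prime divisor $E$ on $Y$, we have $\ord_E(G)\leq\frac{r+1}{p}\ord_E(\fra)$.
\item[ii)] The section $1$ of $\cO_Y(G)$ lies in the image of the natural map
$$\Gamma\big(Y,\pi^*I\otimes\cO_Y(G)\big)\longrightarrow\Gamma\big(Y,\cO_Y(G)\big).$$
\end{enumerate}
Moreover, both properties hold for the pull-back of $G$ to any model that dominates $Y$.
\end{prop}

\begin{proof}
We first construct the required section over each valuation ring, in a canonical way, and then we glue. Let $\cV$ be the set of valuation rings of $K$ that contain $R$. Given $V\in\cV$, choose $f\in\fra$ such that $\fra V=fV$, and put
$$L_V=f^{-r-1}V\quad\text{and}\quad M_V=\{t\in K\mid t^p\in L_V\}.$$
These $V$-modules do not depend on the choice of $f$. By hypothesis, we can write $f^r=g^{[p]}h$ for some $h\in R^{b_1}$. The vector
$$s=h/f^r\in L_V^{b_1}$$
then satisfies $g^{[p]}s=1$. We say that $t\in M_V^{b_1}$ is \emph{good for $V$} if
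$$s-t^{[p]}\in B^{[p]}L_V^{b_2}.$$
In this case $(gt)^p=g^{[p]}s=1$, hence $gt=1$.

\smallskip
\noindent\emph{Step 1. The notion of a good vector does not depend on $f$ and $h$.}
The independence of $h$ follows from (\ref{eq_exact}). Suppose that $f'\in\fra$ is another generator of $\fra V$. For $0\leq i\leq r$, write $f^if'^{\,r-i}=g^{[p]}h_i$, with $h_i\in R^{b_1}$, and let $s_i=h_i/(f^if'^{\,r-i})$. For $i<r$, we have
$$s_{i+1}-s_i=\frac{f'h_{i+1}-fh_i}{f^{i+1}f'^{\,r-i}}.$$
The numerator is killed by $g^{[p]}$, so it lies in $B^{[p]}R^{b_2}$, and the denominator generates $\fra^{r+1}V$. It follows that $s_r-s_0\in B^{[p]}L_V^{b_2}$, as required.

\smallskip
\noindent\emph{Step 2. For every $V\in\cV$, there is a good vector.}
Differentiating the relation $g^{[p]}s=1$, we get $g^{[p]}ds=0$. The vector $f^{r+1}ds=f\,dh-rh\,df$ has entries in the free $R$-module $\Omega_{R/k}$. Tensoring (\ref{eq_exact}) with this module, we conclude that
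$$ds=B^{[p]}\omega,$$
where $\omega$ has entries in $f^{-r-1}\Omega_{R/k}$, and thus in $W=f^{-r-1}\cdot V\,dV$. By Lemma~\ref{lem_flat}, applied with $T=\Omega_K$ and $U=dK$, we may replace $\omega$ by a vector with entries in $W\cap dK$. Proposition~\ref{prop_primitive} then gives $\omega=dw$ for some $w\in L_V^{b_2}$. The vector $s-B^{[p]}w$ has entries in $L_V$ and its differential vanishes. It is therefore equal to $t^{[p]}$ for some $t\in M_V^{b_1}$, and this $t$ is good.

\smallskip
\noindent\emph{Step 3. If $t$ and $t'$ are good for $V$, then $t-t'\in BM_V^{b_2}$.}
We have $(t-t')^{[p]}=B^{[p]}w$ for some $w\in L_V^{b_2}$. By Lemma~\ref{lem_flat}, applied with $T=K$, $U=K^p$, and $W=L_V$, we may assume that $w=u^{[p]}$ for some $u\in M_V^{b_2}$. Taking $p$-th roots gives $t-t'=Bu$.

\smallskip
\noindent\emph{Step 4. Passing to a model.}
For a finite subset $S\subseteq K$, let $\cV(S)=\{V\in\cV\mid S\subseteq V\}$. These sets form a basis for the Zariski topology on $\cV$, and each of them is quasi-compact \cite[Chapter~VI, \S17]{ZS}.

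Suppose that $t$ is good for $V$, and write $s-t^{[p]}=B^{[p]}w$ with $w\in L_V^{b_2}$. Let $S\subseteq V$ consist of the entries of $f^{r+1}t^{[p]}$ and of $f^{r+1}w$, together with the quotients $a/f$, where $a$ runs over a finite set of generators of $\fra$. Then $t$ is good for every element of $\cV(S)$. By Step~2 and quasi-compactness, there are finitely many triples $(f_i,t_i,S_i)$ of this kind such that the sets $\cV(S_i)$ cover $\cV$.

By Steps~1 and~3, for every $V\in\cV(S_i\cup S_j)$ we can write $t_i-t_j=Bu$, where $f_i^{r+1}u^{[p]}$ has entries in $V$. For a fixed $u$, this is an open condition on $V$, so finitely many vectors $u$ suffice for each pair $(i,j)$. Let $\Sigma\subseteq K$ be the finite set consisting of the entries of all these vectors $f_i^{r+1}u^{[p]}$ and of the elements of all $S_i$.

Choose a model $Y_0$ on which $\fra\cO_{Y_0}=\cO_{Y_0}(-F)$ is invertible and on which every element of $\Sigma$ defines a morphism to ${\mathbf P}^1$. If $y\in Y_0$ and $V\in\cV$ dominates $\cO_{Y_0,y}$, then an element of $\Sigma$ lies in $V$ if and only if it lies in $\cO_{Y_0,y}$. In particular, the open subsets $U_i=\{y\mid S_i\subseteq\cO_{Y_0,y}\}$ cover $Y_0$. Consider the coherent fractional ideal
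$$\cM=\cO_{Y_0}\big(\lfloor\tfrac{r+1}{p}F\rfloor\big).$$
Since $Y_0$ is normal, its local sections are the rational functions whose $p$-th powers are sections of $\cO_{Y_0}\big((r+1)F\big)$. By construction, the entries of $t_i$ are sections of $\cM$ over $U_i$, and $t_i-t_j\in B\cM_y^{b_2}$ for every $y\in U_i\cap U_j$.

Let $Y\to Y_0$ be the normalized blow-up of $\cM$, and write $\cM\cdot\cO_Y=\cO_Y(G)$. The divisor $G$ is effective, since $1$ is a section of $\cM$. Since $\cO_Y(G)$ is locally generated by a section of $\cM$, we have $pG\leq(r+1)F_Y$, where $F_Y$ is the pull-back of $F$. This gives i). The vectors $t_i$ define local sections of $\pi^*I\otimes\cO_Y(G)$ that agree on the overlaps, and the resulting global section maps to $gt_i=1$. This gives ii). Both this section and the inequality $pG\leq(r+1)F_Y$ between Cartier divisors can be pulled back to higher models, which proves the last assertion.
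\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_general}]
Let $c=\dim(R)$. Since $I\neq 0$, the assertion is trivial if $c=0$, so we assume that $c\geq 1$. Consider the complex $Q=\Hom_R(P_{\bullet},R)$, placed in degrees $\geq 0$, and the projection $Q\to Q^0=R$. Note that $Q\otimes_RK$ is exact.

We choose a model $\pi\colon Y\to\Spec(R)$ with the following properties, where $Q_Y=\pi^*Q$:
\begin{enumerate}
\item[a)] For $1\leq i\leq m$, there is a divisor $G_i$ on $Y$ as in Proposition~\ref{prop_key}, for the pair $(\fra_i,r_i)$.
\item[b)] The ideal $I\cO_Y=\cO_Y(-G_0)$ is invertible.
\item[c)] The sheaf $\cZ=\ker(Q_Y^2\to Q_Y^3)$ is a subbundle of $Q_Y^2$.
\end{enumerate}
For c), it is enough to resolve the rational map to a Grassmannian defined by the generic fiber of this kernel. For $0\leq i\leq m$, let
$$\alpha_i\colon Q_Y\longrightarrow\cO_Y\longrightarrow\cO_Y(G_i)$$
be the composition of the projection with the natural inclusion. We view it as a morphism in the derived category $D(Y)$ of $\cO_Y$-modules.

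We first note that $\alpha_0$ factors through a bounded complex of vector bundles in degrees $\geq 1$. Indeed, the dual of the surjection $\pi^*P_1\to\cO_Y(-G_0)$ makes $\cO_Y(G_0)$ a subbundle of $Q_Y^1$. We obtain a subcomplex $[\cO_Y\to\cO_Y(G_0)]$ of $Q_Y$, on which $\alpha_0$ is homotopic to zero. Hence $\alpha_0$ factors through the quotient by this subcomplex.

We next show that if $i\geq 1$, then $\alpha_i$ factors through a bounded complex of vector bundles in degrees $\geq 2$. Consider the subcomplex
$$Q'=[Q_Y^0\to Q_Y^1\to\cZ]$$
of $Q_Y$. By c), the quotient $Q_Y/Q'$ is a complex of vector bundles in degrees $\geq 2$, so it is enough to show that the restriction of $\alpha_i$ to $Q'$ vanishes in $D(Y)$. The dual of $Q'$ is the complex
$$Q'^{\vee}=[\cZ^{\vee}\to\pi^*P_1\to\cO_Y],$$
placed in degrees $-2$, $-1$, and $0$. Its first map is injective, since $Q_Y^1\to\cZ$ is surjective at the generic point. The cokernel of this map is $\pi^*I$, since $\pi^*P_2\to\cZ^{\vee}$ is surjective. Therefore $Q'^{\vee}$ is quasi-isomorphic to $[\pi^*I\to\cO_Y]$, and we get an exact sequence
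$$\Gamma\big(Y,\pi^*I\otimes\cO_Y(G_i)\big)\longrightarrow\Gamma\big(Y,\cO_Y(G_i)\big)\longrightarrow{\mathbf H}^0\big(Y,Q'^{\vee}\otimes\cO_Y(G_i)\big).$$
The last term is $\Hom_{D(Y)}\big(Q',\cO_Y(G_i)\big)$, and the restriction of $\alpha_i$ is the image of $1$. It thus vanishes by Proposition~\ref{prop_key}ii).

Now put $G=\ell G_0+G_1+\ldots+G_m$ and $T=Q^{\otimes(m+\ell)}$. The natural morphism $\pi^*T\to\cO_Y\to\cO_Y(G)$ is equal to $\alpha_0^{\otimes\ell}\otimes\alpha_1\otimes\ldots\otimes\alpha_m$. It therefore factors in $D(Y)$ through a bounded complex $C$ of vector bundles in degrees $\geq 2m+\ell\geq c$. If $Z$ is the closed fiber of $\pi$, then ${\mathbf H}^c_Z(Y,C)$ embeds in $\Gamma_Z(Y,C^c)$. This module is zero, since $Y$ is integral and $Z\neq Y$. It follows that the composition
$${\mathbf H}^c_{\frm}(T)\longrightarrow H^c_{\frm}(R)\overset{\beta}\longrightarrow H^c_Z\big(Y,\cO_Y(G)\big)$$
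is zero. Let $H=H^c_{\frm}(R)$, which is the injective hull of $R/\frm$. We have ${\mathbf R}\Gamma_{\frm}(T)\simeq T\otimes_RH[-c]$, and the entries of the differential $T^0=R\to T^1$ generate $I$. The image of the first map is thus $(0:_HI)$, and we conclude that
\begin{equation}\label{eq_kernel}
(0:_HI)\subseteq\ker(\beta).
\end{equation}

Finally, let $\phi$ be an element of the stalk at $x$ of the multiplier ideal in the theorem. For every prime divisor $E$ on $Y$, the inequality (\ref{eq_def}) and Proposition~\ref{prop_key}i) give $\ord_E(\phi)+A_X(E)>\ord_E(G)$. Since both sides are integers, we have $\ord_E(\phi)+\ord_E(K_{Y/X})\geq\ord_E(G)$. Multiplication by $\phi$ thus defines a morphism $\cO_Y(G)\to\cO_Y(K_{Y/X})$.

The complex $\pi^!R$ lies in degrees $\geq 0$, and since $Y$ is normal, its cohomology sheaf in degree $0$ is $\cO_Y(K_{Y/X})$. Grothendieck duality \cite{Hartshorne} therefore gives a trace map ${\mathbf R}\Gamma\big(Y,\cO_Y(K_{Y/X})\big)\to R$, which is the identity at the generic point. The composition
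$$R\longrightarrow{\mathbf R}\Gamma\big(Y,\cO_Y(G)\big)\overset{\phi}\longrightarrow{\mathbf R}\Gamma\big(Y,\cO_Y(K_{Y/X})\big)\longrightarrow R$$
is multiplication by $\phi$, as one sees at the generic point. Applying $H^c_{\frm}$, we find that multiplication by $\phi$ on $H$ factors through $\beta$. By (\ref{eq_kernel}), the element $\phi$ annihilates $(0:_HI)$. This module is the Matlis dual of $R/I$, so its annihilator is $I$. Hence $\phi\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Suppose that $\fra^r\subseteq I^{[p]}$ and that $x\in X$ is a point with $\dim(\cO_{X,x})\leq h$. We apply Theorem~\ref{thm_general} with $m=\lfloor h/2\rfloor$, with $\ell=h-2m$, and with $(\fra_i,r_i)=(\fra,r)$ for all $i$. We have $m(r+1)+\ell r=N(h,r)$, and $\ord_E(I)\leq\frac{r}{p}\ord_E(\fra)$ for every divisor $E$ over $X$. Therefore
\begin{equation}\label{eq_local}
\cJ\big(\fra^{N(h,r)/p}\big)_x\subseteq I_x.
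\end{equation}
Taking $h=n$ and $I=(\fra^r)^{[1/p]}$, and using (\ref{eq_root}), we obtain the first assertion.

For the second assertion we may assume that $\lambda>0$. If $r=\lceil\lambda p\rceil$, then $N(n,r)\leq\lceil n/2\rceil\lambda p+n$ and $\tau(\fra^{r/p})\subseteq\tau(\fra^{\lambda})$. This gives the first inclusion, and the second one is (\ref{eq_easy}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_thresholds}]
If $\cJ(\fra^{\lambda})\subseteq J$, then (\ref{eq_easy}) gives $\fra^{\lceil\lambda q\rceil}\subseteq J^{[q]}$ for all $q$, hence $c^J(\fra)\leq\lambda$. This proves the first inequality.

For the second one, let $r=\nu^J_{\fra}(p)+1$, so that $\fra^r\subseteq J^{[p]}$. Applying (\ref{eq_local}) at each associated prime of $J$, we get $\cJ(\fra^{N(h,r)/p})\subseteq J$. Therefore
$$\lambda^J(\fra)\leq\frac{N(h,r)}{p}=\left\lceil\tfrac{h}{2}\right\rceil\frac{\nu^J_{\fra}(p)}{p}+\frac{h}{p}\leq\left\lceil\tfrac{h}{2}\right\rceil c^J(\fra)+\frac{h}{p}.$$
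The last assertion follows by letting $J$ run over the maximal ideals that contain $\fra$.
\end{proof}

\section{The optimality of the bound}

\begin{proof}[Proof of Theorem~\ref{thm_sharp}]
Let $X=\A_k^n$, $d=n-1$, and $m=\lceil n/2\rceil$, so that $2m-2\leq d$. The hypotheses imply that $p>d$, that $r\leq p$, and that $\mu<1/d$. We will show that the monomial
$$\phi=(x_0x_2\cdots x_{2m-2})^{r-1}$$
lies in $\cJ(f^{\mu})$ but not in $\tau(f^{r/p})$. Note that $\deg(\phi)+n=N(n,r)$.

We begin with the test ideal. Define $c_0,\ldots,c_{dr}\in{\mathbf F}_p[x_0,\ldots,x_d]$ by
$$(x_0+x_1t+\ldots+x_dt^d)^r=\sum_{j=0}^{dr}c_jt^j,$$
and let $I$ be the ideal that they generate in $k[x_0,\ldots,x_d]$. We have
$$f^r=\sum_{j=0}^{dr}c_j^p\,x_0^{dr-j}x_1^j\in I^{[p]},$$
hence $\tau(f^{r/p})\subseteq I$ by (\ref{eq_root}). To see that $\phi\not\in I$, we let $x_i$ act on $k[y_0,\ldots,y_d]$ as $\partial/\partial y_i$, and we consider the Hankel determinant
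$$\Delta=\det(y_{i+j})_{0\leq i,j\leq m-1}.$$
The derivation $D=\sum_it^i\partial/\partial y_i$ differentiates this determinant in the direction of the matrix $(t^{i+j})_{i,j}$. This matrix has rank one, so $D^2\Delta=0$. The Leibniz rule then gives $D^r(\Delta^{r-1})=0$. Considering the coefficients of the powers of $t$, we see that $I$ annihilates $\Delta^{r-1}$.

On the other hand, give $y_i$ the weight $i^2$. Among the permutations $\sigma$ of $\{0,\ldots,m-1\}$, only the identity maximizes $\sum_i(i+\sigma(i))^2$. Hence $y_0y_2\cdots y_{2m-2}$ is the unique term of largest weight in $\Delta$, and its $(r-1)$-th power occurs in $\Delta^{r-1}$ with coefficient $1$. Since $\phi$ and $\Delta^{r-1}$ are homogeneous of the same degree, $\phi$ maps $\Delta^{r-1}$ to $\big((r-1)!\big)^m$. This is nonzero because $r\leq p$, so $\phi\not\in I$.

We now turn to the multiplier ideal. If $a=(a_0,\ldots,a_d)$ is a nonzero point of $X$, with ideal $\frm_a$, then
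$$f\equiv\sum_{i=0}^da_i^p\,x_0^{d-i}x_1^i\pmod{\frm_a^p}.$$
The right-hand side is a nonzero polynomial of degree $d<p$. Hence $f$ has multiplicity at most $d$ at $a$.

Let $X'\to X$ be the blow-up of the origin. Each of its standard charts is isomorphic to $\A^1\times\A^d$, with the exceptional divisor defined by the coordinate $w$ on $\A^1$. In such a chart we have $f=w^{p+d}f_0$, where the polynomial $f_0$ on $\A^d$ is a dehomogenization of $f$. In particular, $f_0$ has multiplicity at most $d$ at every point. For $q=p^e$, let
$$h=w^{q-1}f_0^{\lfloor(q-1)/d\rfloor}.$$
The two factors involve disjoint sets of variables, and each has multiplicity less than $q$ at every closed point $y$ of the chart. Therefore $h\not\in\frm_y^{[q]}$ for all such $y$, and so $(h)^{[1/q]}$ is the unit ideal. It follows from (\ref{eq_root}) and (\ref{eq_easy}) that $A_{X'}(E)>\ord_E(h)/q$ for every divisor $E$ whose center on $X'$ meets the chart. Letting $q$ go to infinity, we get
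$$A_{X'}(E)\geq\ord_E(w)+\tfrac{1}{d}\ord_E(f_0).$$
We also have $A_X(E)=A_{X'}(E)+(n-1)\ord_E(w)$ and $\ord_E(\phi)\geq\deg(\phi)\ord_E(w)$. Therefore
$$\ord_E(\phi)+A_X(E)\geq N(n,r)\ord_E(w)+\tfrac{1}{d}\ord_E(f_0).$$
Since $N(n,r)>\mu(p+d)$ and $1/d>\mu$, the right-hand side is larger than $\mu\ord_E(f)$, unless $\ord_E(f)=0$. In that case (\ref{eq_def}) holds because $A_X(E)>0$. We conclude that $\phi\in\cJ(f^{\mu})$.
\end{proof}

\begin{rmk}\label{rmk_question}
For $r=1$ we have $\phi=1$, and the above proof gives $\fpt(f)\leq 1/p$ and $\lct(f)\geq n/(p+n-1)$. For $r>1$, the example concerns higher jumping numbers, so it does not show that the factor $\lceil n/2\rceil$ is needed for the thresholds themselves. We do not know whether for $n\geq 3$ there is a constant $C_n$ such that
$$\lct(\fra)-\fpt(\fra)\leq C_n/p$$
for all primes $p$ and all proper nonzero ideals $\fra$ on smooth $n$-dimensional varieties of characteristic $p$. By Theorem~\ref{thm_sharp}, the analogous statement for the multiplier ideals and test ideals with arbitrary exponents is false.
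\end{rmk}

\end{document}
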